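# A short proof of the Boolean dichotomy for unique existential quantification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagerkvist and Nordh determined the Boolean co-clones in which, over every base, each primitive positive definition can be replaced by one with unique witnesses. We give a short, self-contained proof of their theorem. The positive cases come from the canonical primitive positive formula, and the negative cases from a single counterexample. The proof uses no weak bases, tables of plain bases, theory of partial clones, or Post's lattice.

## 1. The theorem

All relations are Boolean and have positive arity. Let Γ be a set of relations, possibly infinite. A *pp-definition* of R over Γ has the form

$$R(x_1,\dots,x_n)\iff \exists y_1\dots\exists y_m\ \varphi(x,y),$$

where φ is a finite conjunction of Γ-atoms and equalities. It is a *upp-definition* if each tuple of R extends to exactly one solution of φ. It is *frozen* if each $y_i$ has the same value in all solutions of φ. The relations definable in these three ways form the sets $\langle\Gamma\rangle\supseteq\langle\Gamma\rangle_{\exists!}\supseteq\langle\Gamma\rangle_{\rm fr}$.

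A *base* of the co-clone ⟨Γ⟩ is a set Δ with ⟨Δ⟩ = ⟨Γ⟩. The co-clone is *∃!-covered* if $\langle\Delta\rangle_{\exists!}=\langle\Gamma\rangle$ for every base Δ.

Let Pol Γ be the clone of operations that preserve every relation of Γ. These operations preserve all of ⟨Γ⟩, so all bases have the same clone. *Duals* are obtained by interchanging 0 and 1. A clone is called monotone, self-dual, or affine (over GF(2)) if all its members are.

Put $\mathrm{NAND}_n=\{0,1\}^n\setminus\{(1,\dots,1)\}$. We use the following standard names:

- $E_0$ is generated by ∧ and 0, and $E$ by ∧, 0 and 1.
- $S_{11}^n=\mathrm{Pol}\{\le,\mathrm{NAND}_n\}$ for n ≥ 2, and $S_{11}=\bigcap_n S_{11}^n$.
- The duals of these four are $V_1$, $V$, $S_{01}^n$ and $S_{01}$, respectively.

Call a clone **exceptional** if it is monotone, contains ∧ and 0, and does not contain ∨.

**Theorem.** *Let C = Pol Γ. The following are equivalent.*

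- (a) *⟨Γ⟩ is not ∃!-covered.*
- (b) *C or its dual is exceptional.*
- (c) *C is one of $E,\ E_0,\ V,\ V_1,\ S_{11},\ S_{01},\ S_{11}^n,\ S_{01}^n$ (n ≥ 2).*

*Moreover, if C is $S_{11}$, $S_{01}$, $S_{11}^n$ or $S_{01}^n$, then $\langle\Gamma\rangle_{\exists!}=\langle\Gamma\rangle_{\rm fr}$.*

### Previous work

The equivalence (a) ⇔ (c) and the final assertion form the main theorem of Lagerkvist and Nordh [7, Theorem 26]. Theirs is the only proof I know. It works through Post's lattice [9] in fifteen preparatory lemmas and theorems. It also imports:

- weak bases and their explicit list [10, 6];
- the list of plain bases [3];
- the Galois connection for partial polymorphisms;
- results of Nordh and Zanuttini on frozen co-clones [8], which supply, among other things, all the covered infinite chains.

### What is new

The contribution is the proof, which needs five short lemmas and none of these imports.

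- Condition (b) replaces the list of co-clones and allows one counterexample to serve for all negative cases.
- One elimination argument handles the essentially unary and the other affine clones together.
- The other positive cases reduce to four explicit retractions of a Boolean cube.

Several ingredients are known and are reproved here. The canonical formula is due to Geiger [5] and Bodnarchuk et al. [2], and is also used in [7]. Lemma 2 follows the classical idea of Löwenheim's reproductive solutions; compare also the retractive projections of [4]. Lemmas 3 and 4 are small fragments of Post's classification. Our "holes" are Zhuk's essential tuples [11], and Lemma 5 recovers familiar normal forms [1, 3].

The counterexample combines a dominating variable, as in some weak bases of [6], with the join of disjoint tuples used in [7]. The proof of the final assertion is a shortened form of the argument for [7, Lemma 24].

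## 2. Making the canonical formula unique

Fix Γ, and put C = Pol Γ and $U=\langle\Gamma\rangle_{\exists!}$. *Invariant* means preserved by C. We say that C *preserves d* if {d} is invariant. Operations act on tuples and assignments coordinatewise, and xy means x ∧ y.

Substituting definitions with fresh variables shows that U is closed under upp-definitions, and in particular under conjunction. A pp-definition of an empty relation is vacuously unique and frozen, so we need only define nonempty relations.

Let $C_s$ be the set of s-ary members of C, where $C_0$ is the set of constants in C. Take a variable $y_c$ for each $c\in\{0,1\}^s$. For each nonempty S ∈ Γ and each matrix with s rows from S and columns $e_1,\dots,e_k$, take the atom $S(y_{e_1},\dots,y_{e_k})$. Together these atoms say exactly that $c\mapsto y_c$ belongs to $C_s$. There are finitely many assignments, so a finite conjunction $\Phi_s(y)$ of the atoms says the same.

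Let M be a matrix with rows $t_1,\dots,t_s$ and columns $c_1,\dots,c_n$. Its rows *generate* the relation $R=\{f(t_1,\dots,t_s):f\in C_s\}$. For s ≥ 1, this is the least invariant relation containing them. We have

$$R(x)\iff\exists y\ \Big[\Phi_s(y)\wedge\bigwedge_{j=1}^n x_j=y_{c_j}\Big].\tag{1}$$

The witnesses for a tuple t are the operations $f\in C_s$ with $f(t_1,\dots,t_s)=t$. Every nonempty invariant relation is generated by its own tuples, so it lies in ⟨Γ⟩.

**Lemma 1.** *If R is generated by s tuples and every member of $C_s$ is affine, then R ∈ U.*

*Proof.* Members of smaller arity are also affine, so take generators $t=(t_1,\dots,t_s)$ with s ≥ 0 least. We claim that (1) is a upp-definition.

Otherwise f(t) = g(t) for distinct $f,g\in C_s$. The function f + g is nonzero and vanishes at $c_1$, so it is not constant. By symmetry, assume that the variable $u_1$ occurs in f but not in g. Then

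$$h(u)=f(g(u),u_2,\dots,u_s)=f(u)+g(u)+u_1$$

belongs to C, does not depend on $u_1$, and satisfies $h(t)=t_1$. So $t_2,\dots,t_s$ generate R, a contradiction. ∎

All unary operations and all self-dual binary operations are affine. Hence

$$\{d\}\in U\ \text{ if } C \text{ preserves } d,\qquad\quad (\ne)\in U\ \text{ if } C \text{ is self-dual}.\tag{2}$$

Call a vector in $\{0,1\}^s$ *available* for M if it is

- a column of M, or
- (d, …, d), where C preserves d, or
- the complement of a column of M, where C is self-dual.

**Lemma 2.** *Let R be generated by the s ≥ 1 rows of M. Suppose that a map $r=(r_1,\dots,r_s)$ from $\{0,1\}^s$ to itself, with all $r_i\in C_s$, fixes each column of M and takes only available values. Then R ∈ U.*

*Proof.* For each c, add one constraint inside (1):

- $y_c=x_j$ if $r(c)=c_j$;
- $y_c=d$ if r(c) = (d, …, d) and C preserves d;
- $y_c\ne x_j$ if $r(c)=\neg c_j$ and C is self-dual.

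These constraints lie in U by (2), and they determine y from x. So the new formula defines a relation R′ ∈ U with R′ ⊆ R. Each row $t_i$ lies in R′, with witness $y_c=r_i(c)$. Since R′ is invariant, R′ = R. ∎

To recognise available constants, note that if f(1, …, 1) = 0, then f(x, …, x) is 0 or ¬x. This and its dual give:

> (∗) If C is monotone or contains ∧, and 0 ∉ C, then C preserves 1. If C is monotone and 1 ∉ C, then C preserves 0.

## 3. Three elementary facts about Boolean clones

Write maj for the ternary majority operation.

**Lemma 3.** *If C is not affine and contains neither ∧ nor ∨, then C is self-dual and contains maj.*

*Proof.* The eight non-affine binary operations are the conjunctions and disjunctions of a literal in x with a literal in y. Each generates ∧ or ∨: the operations NAND and NOR generate everything, $x\wedge\neg(x\wedge\neg y)=x\wedge y$, and dually. So every member of $C_2$ is affine.

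Take a non-affine f ∈ C. There are tuples a, b with disjoint supports such that $f(\mathbf 0)+f(a)+f(b)+f(a\vee b)=1$, since otherwise induction on Hamming weight shows that f is affine. Substitute x on the support of a, y on the support of b, and z elsewhere. This gives $g\in C_3$ with g(x, y, 0) non-affine. Hence 0 ∉ C, and dually 1 ∉ C.

It follows that $C_2$ consists of literals. For any F ∈ C, the values F(c) and F(¬c) are the values of one member of $C_2$ at (0,1) and (1,0), so they differ. Thus C is self-dual.

A self-dual ternary operation is determined by its restriction to z = 0. The eight operations obtained from maj(x, y, z) by negating any set of arguments restrict to the eight non-affine binary operations. So g is one of them. If two or three arguments are negated, then g(x, x, x) = ¬x and we can undo the negations. If one is negated, use maj(x, y, ¬maj(x, y, ¬z)) = maj(x, y, z). ∎

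**Lemma 4.** *Suppose ∧ ∈ C and C ⊈ E. Let $g(u_1,\dots,u_n)$ be an operation that is monotone if C is monotone, and satisfies g(1, …, 1) = 1 if 0 ∉ C. Then $u_i\wedge g(u)\in C$ for each i.*

*Proof.* We first show that C and the constants generate g. If C is not monotone, substituting constants into a non-monotone member gives ¬, and ∧, ¬ generate everything.

If C is monotone, a member of C ∖ E has two distinct minimal true points a and b. Substitute 1 where both are 1, x where only a is 1, y where only b is 1, and 0 elsewhere. The result is x ∨ y, and ∧, ∨, 0, 1 generate all monotone operations.

Thus g(u) = f(u, 0, 1) for some f ∈ C. If 0 ∈ C, the required operation is $u_i\wedge f(u,0,u_i)$. Otherwise it is $u_i\wedge f(u,\,u_1\cdots u_n,\,u_i)$. This is clear unless u = (1, …, 1), and there both operations equal 1, by (∗) and the hypothesis on g. ∎

Write $a^i$ for the tuple a with its i-th bit flipped. A *hole* of a relation P is a tuple a ∉ P with $a^i\in P$ for every i.

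Let R be nonempty and invariant. For each b ∉ R, choose a minimal set I of coordinates such that $b|_I$ is not in the projection of R to I. Then I is nonempty, and by minimality $b|_I$ is a hole of this projection, which is invariant. Therefore:

> (∗∗) R is a conjunction of invariant relations that have holes. It is also the conjunction of the clauses $x|_I\ne b|_I$ that forbid these holes.

**Lemma 5.** *Let P be an invariant relation with a hole a.*

1. *If maj ∈ C, then P has arity at most 2.*
2. *If ∧ ∈ C, then a has at most one 0.*
3. *If ∧ ∈ C and C ⊈ E, then, up to the order of coordinates, P is {1}, =, ≤, or $\mathrm{NAND}_n$ for some n ≥ 1.*

*Proof.* Below, i, j, k denote distinct coordinates. Part 1 holds because $a=\mathrm{maj}(a^i,a^j,a^k)$. Part 2 holds because $a=a^i\wedge a^j$ when $a_i=a_j=0$.

For part 3, if a has no 0, then the meets of the tuples $a^i$ fill $\mathrm{NAND}_n$, so $P=\mathrm{NAND}_n$. Otherwise let $a_i=0$. By Lemma 4, $x\wedge(y\vee z)\in C$. If $a_j=a_k=1$, then $a=a^i\wedge(a^j\vee a^k)\in P$, which is false. So, up to order, a is (0) or (1,0). In the first case P = {1}. In the second, P contains 00 and 11 but not 10, so it is = or ≤. ∎

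## 4. The covered cases: (a) ⇒ (b)

Assume that neither C nor its dual is exceptional. We show that every nonempty invariant relation lies in U. The argument applies to every base of ⟨Γ⟩, so ⟨Γ⟩ is ∃!-covered. By Lemma 3 and duality, there are four cases.

**Case 1: C is affine.** Apply Lemma 1.

**Case 2: C is self-dual and contains maj.** By (∗∗) and Lemma 5, it suffices to treat an invariant P of arity at most 2 with a hole a. Then P is {0}, {1}, =, ≠, or a binary relation with three tuples. By (2), only the last needs attention.

Since |P| is odd, ¬ ∉ C. So the only unary member of C is the identity, and C preserves 0 and 1. List P as the rows $a^1,\neg a,a^2$. The two columns and their complements are 001, 110, 011, 100. Thus every triple except 010 and 101 is available. Apply Lemma 2 with

$$r(u,v,w)=(u,\ \mathrm{maj}(u,v,w),\ w).$$

**Case 3: ∧ ∈ C ⊆ E.** Since C is not exceptional, 0 ∉ C, so C preserves 1. The relation G = {(x, y, z) : z = xy} is invariant. It is generated by the rows 100, 010, 111, whose columns are 101, 011, 001. By (∗), Lemma 2 applies with

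$$r(u,v,w)=\begin{cases}(u,\ v,\ 1)&\text{if }1\in C,\\ (uw,\ vw,\ w)&\text{if }1\notin C.\end{cases}$$

Thus G ∈ U. Using G and {1}, we can compute any product of variables, including the empty product, with uniquely determined auxiliary variables.

By (∗∗) and Lemma 5, a nonempty invariant R is a conjunction of clauses of the forms

$$x_1\cdots x_k=x_1\cdots x_k\,y\qquad\text{and}\qquad x_1\cdots x_k=0.$$

The second form occurs only if (1, …, 1) ∉ R. In that event 1 ∉ C, so {0} ∈ U by (∗) and (2). Hence every clause that occurs lies in U, and so does R.

**Case 4: ∧ ∈ C and C ⊈ E.** By (∗∗), Lemma 5 and (2), it suffices to treat ≤ and $\mathrm{NAND}_n$ (n ≥ 2), whenever they are invariant.

Suppose that ≤ is invariant, so that C is monotone. The rows 00, 01, 11 have columns 001 and 011. Take

$$r(u,v,w)=(uvw,\ vw,\ w),$$

replacing the first entry by 0 if 0 ∈ C, and the last entry by 1 if 1 ∈ C. This map fixes both columns. Its only other possible values are 111, when 0 ∉ C, and 000, when 1 ∉ C. These are available by (∗), so Lemma 2 applies.

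Suppose that $\mathrm{NAND}_n$ is invariant, with n ≥ 2. Then C preserves 0, and ∨ ∉ C. The relation is generated by the rows of the n × n matrix with zeros exactly on the diagonal. The columns are the tuples with exactly one 0. Define g as follows.

- If 0 ∉ C, let g(u) = 1 exactly when u has at most one 0.
- If 0 ∈ C, let g(u) = 1 exactly when u has precisely one 0. Here C is not monotone, because it is not exceptional.

In both cases, Lemma 4 shows that the coordinates of

$$r(u)=(u_1\wedge g(u),\ \dots,\ u_n\wedge g(u))$$

lie in C. This map fixes the columns. Its only other values are (0, …, 0) and, when 0 ∉ C, also (1, …, 1). These are available, so Lemma 2 applies. ∎

## 5. The exceptional cases

### One counterexample: (b) ⇒ (a)

By duality, let C be exceptional. For each S ∈ Γ, put

$$S^+(x_1,\dots,x_k,z)\iff S(x_1,\dots,x_k)\wedge\bigwedge_i x_i\le z.$$

Since C is monotone, ≤ lies in ⟨Γ⟩. Also $S(x)\iff\exists z\,S^+(x,z)$. So $\Gamma^+=\{S^+:S\in\Gamma\}$ is a base of ⟨Γ⟩. Every atom over $\Gamma^+$, including an equality, has a *top variable*: if that variable is 0 in a solution, then so are all the variables of the atom.

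Let R ∈ ⟨Γ⟩ be generated by 100 and 010, so that

$$R=\{(f(1,0),\,f(0,1),\,f(0,0)):f\in C_2\}.$$

Then 110 ∉ R, because the only monotone f that gives this tuple is ∨.

Suppose that R has a upp-definition over $\Gamma^+$. Let u and v be the solutions extending 100 and 010. Since ∧ and 0 lie in C, both u ∧ v and the zero assignment are solutions. Both extend 000, so uniqueness gives u ∧ v = 0.

Consider any atom. One of u, v vanishes at its top variable, and hence on the whole atom. There u ∨ v agrees with the other one, and so satisfies the atom. Thus u ∨ v is a solution, and 110 ∈ R. This contradiction shows that ⟨Γ⟩ is not ∃!-covered. ∎

### The list: (b) ⇔ (c)

The clones $E$, $E_0$, $S_{11}^n$ and $S_{11}$ are exceptional directly from their definitions. Conversely, let C be exceptional. If C ⊆ E, then C is $E_0$ or $E$.

Otherwise, apply (∗∗) and Lemma 5 to the nonempty relations of Γ. Since ≤ is invariant and {1} is not, we obtain

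$$C=\mathrm{Pol}\big(\{\le\}\cup\{\mathrm{NAND}_k:k\in K\}\big),\qquad K=\{k\ge1:\mathrm{NAND}_k\text{ is invariant}\}.$$

Identifying variables shows that K is an initial segment of the positive integers. It contains 2, because ∨ preserves ≤ and $\mathrm{NAND}_1$ but is not in C. So C is $S_{11}^n$ with n = max K ≥ 2, or $S_{11}$ if K is infinite. Duality gives the rest of the list. ∎

### Frozen definitions

By duality, let C be $S_{11}$ or $S_{11}^n$. Then C contains 0, ∧ and x ∧ (y ∨ z), since these operations are monotone and bounded above by their first argument.

Take a upp-definition over Γ, and a quantified variable y that equals 1 in some solution. We claim that y coincides with some free variable on all solutions. Suppose not.

Let u be the meet of all solutions with y = 1. It is itself such a solution. Consider a free variable $x_i$ with $u(x_i)=1$. Every solution satisfies $y\le x_i$, so by assumption some solution $v_i$ has $x_i=1$ and y = 0.

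The solutions below u are closed under ∨, because v ∨ w = u ∧ (v ∨ w) when v, w ≤ u. So the join of the solutions $u\wedge v_i$ is a solution, where the empty join is the zero assignment. It agrees with u on all free variables but has y = 0. This contradicts uniqueness and proves the claim.

Replace each such y by the corresponding free variable. The defined relation is unchanged, and every remaining quantified variable is 0 in all solutions. The definition is now frozen, so $\langle\Gamma\rangle_{\exists!}=\langle\Gamma\rangle_{\rm fr}$. This completes the proof of the theorem. ∎

## References

1. K. A. Baker and A. F. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, *Math. Z.* 143 (1975).
2. V. G. Bodnarchuk, L. A. Kaluzhnin, V. N. Kotov and B. A. Romov, Galois theory for Post algebras I, II, *Cybernetics* 5 (1969).
3. N. Creignou, P. Kolaitis and B. Zanuttini, Structure identification of Boolean relations and plain bases for co-clones, *J. Comput. System Sci.* 74 (2008).
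4. B. A. Davey, M. Haviar and H. A. Priestley, The syntax and semantics of entailment in duality theory, *J. Symbolic Logic* 60 (1995).
5. D. Geiger, Closed systems of functions and predicates, *Pacific J. Math.* 27 (1968).
6. V. Lagerkvist, Weak bases of Boolean co-clones, *Inform. Process. Lett.* 114 (2014); arXiv:1310.3674.
7. V. Lagerkvist and G. Nordh, On the strength of uniqueness quantification in primitive positive formulas, *MFCS 2019*; arXiv:1906.07031. Numbering follows the arXiv version.
8. G. Nordh and B. Zanuttini, Frozen Boolean partial co-clones, *ISMVL 2009*.
9. E. L. Post, *The Two-Valued Iterative Systems of Mathematical Logic*, Annals of Mathematics Studies 5, 1941.
10. H. Schnoor and I. Schnoor, Partial polymorphisms and constraint satisfaction problems, in *Complexity of Constraints*, LNCS 5250, 2008.
11. D. Zhuk, The existence of a near-unanimity function is decidable, arXiv:1108.1671.
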